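\documentclass[aps,pre,amsmath,amssymb,onecolumn]{revtex4}

\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pb}{P_\mathrm{b}^{(N)}}
\newcommand{\Ps}{P_\infty}
\newcommand{\Nf}{N_\mathrm{f}}
\newcommand{\ac}{\alpha_\mathrm{c}}
\newcommand{\Dz}{\Delta_0}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Complete Breakdown and Finite-Size Scaling in the Stochastic
Load-Redistribution Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The stochastic load-redistribution model of Lehmann and Bernasconi is
analyzed without the Markov approximation. For redistribution to a finite
mean number of elements, an aging condition is shown to imply that a
cascade either stays bounded or destroys every element, the latter with the
survival probability of a branching process. Without this condition, the
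branching-process formula can be wrong even for infinite systems. For the
bimodal prototype, the critical tolerance is enclosed between asymptotically
sharp bounds. Near this tolerance, the breakdown probability of $N$ elements
is proved to be asymptotic to $N^{-1/3}$ times an explicit Airy integral.
\end{abstract}

\maketitle

\section{Introduction}

Power grids, transport networks, and stressed materials share a weakness:
what a broken component can no longer carry must be carried by others. One
fault may therefore start a cascade~\cite{Motter}. To assess the risk, one
needs to know how likely a cascade is to become large, and also whether a
large cascade can still come to a halt.

Both questions are well understood when all surviving elements receive the
same increment~\cite{Daniels,Dobson,Sloothaak,Zhang}, since one number then
describes the extra load on all of them. Lehmann and
Bernasconi~\cite{LB1,LB2} introduced a model whose increments are random and
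proportional to the failing load. They replaced its dynamics by a branching
process, identified survival of that process with complete breakdown, and
located the transition of their prototype numerically. The replacement
discards the load stored on surviving elements, and it does not describe the
stages in which a finite fraction of the system fails. Rigorous work on
related load-dependent cascades has treated trees. Biskup et
al.~\cite{Biskup} characterized criticality on a regular tree, and Iyer et
al.~\cite{Iyer} gave separate sufficient conditions for survival and
extinction on random trees. On a tree, however, no element is loaded twice.

Here we treat the full dynamics of the model of Ref.~\cite{LB1}, from the
first failure to the last. Section~\ref{sec:general} proves an all-or-nothing
law under an aging condition. Section~\ref{sec:line} determines the phases of
the prototype. Section~\ref{sec:window} derives its breakdown probability
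throughout the critical window, where the stored load contributes at leading
order. Section~\ref{sec:counter} gives a system for which the
branching-process formula is false.

\section{Cascading-failure model}

Each of $N$ elements has an initial load $L\ge0$ and a reserve
$S=L^{\max}-L\ge0$. The pairs $(L,S)$ are independent and identically
distributed. An element is overloaded once the total extra load $a$ that it
has received exceeds $S$. The cascade starts with one failure, of load $x$.

Consider a stage in which loads $x_1,\dots,x_k$ fail and $m$ elements remain
intact. Intact element $i$ receives $\sum_j x_j\Delta_{ij}$, with independent
factors
\begin{equation}
\Delta_{ij}=\begin{cases}
D_{ij}&\text{with probability }p_m=\min(1,\kappa/m),\\
0&\text{otherwise.}\end{cases}
\label{eq:rule}
\end{equation}
We call the first case a \emph{hit}. The $D_{ij}$ are copies of a variable
$D\in(0,1]$ whose law does not depend on $N$, and $\kappa=1/\E D\ge1$. As in
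Refs.~\cite{LB1,LB2}, the hit probability rises as elements are lost. We
normalize it by the number of possible recipients, so that load is conserved
on average while $m\ge\kappa$. All overloaded elements fail together in the
next stage. Let $\Nf$ be the final number of failures and
$\Pb(x)=P(\Nf=N)$.

Condition on the factors drawn and the overloads observed so far. The intact
elements are then independent, and each is conditioned only on $S\ge a$ for
its own $a$. The response of such an element to a failing load $x$ is
described by
\begin{equation}
K_af(x)=\kappa\,\E\big[f(L+a+Dx)\,\one_{S<a+Dx}\,\big|\,S\ge a\big],
\qquad K=K_0 .
\end{equation}
These operators preserve the class of nonnegative nondecreasing functions.
Our \emph{aging condition} is
\begin{equation}
K_af\ge Kf\quad\text{for all nondecreasing $f\ge0$ and all $a$ with
$P(S\ge a)>0$.}
\label{eq:aging}
\end{equation}

A variable $\Xi\ge0$ is called new better than used (NBU) if
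$P(\Xi\ge t+u)\le P(\Xi\ge t)P(\Xi\ge u)$ for $t,u\ge0$~\cite{Barlow}.
Condition~\eqref{eq:aging} holds if (i) $S=\alpha L$ with $\alpha>0$ and $L$
NBU, or (ii) $S$ is NBU and independent of $L$. Indeed, let $S'$ be $S$
conditioned on $S\ge a$. The quantile coupling gives $S\le S'\le S+a$. In
both cases the used element thus has at least the load, and at most the
remaining reserve, of a new one. Case (i) contains the prototype of
Ref.~\cite{LB1}. Case (ii) contains the bimodal fiber bundles of
Ref.~\cite{LB2}, with uniform thresholds or Weibull thresholds of index at
least one.

Below, $c$ and $C$ denote positive constants that do not depend on $N$ and
may change from line to line.

\section{Validity of the branching-process approximation}
\label{sec:general}

In the branching process of Ref.~\cite{LB1}, the children of a load $x$ form
a Poisson process with intensity $K(x,\cdot)$. Its survival probability
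solves~\cite{Harris}
\begin{equation}
1-\Ps=\exp(-K\Ps).
\label{eq:bp}
\end{equation}
It is the limit of the iteration started from $1$, and hence nondecreasing.

\begin{theorem}\label{th:1}
Assume Eq.~\eqref{eq:aging}. Let $L$ have a continuous distribution, or let
$L$ be constant and equal to $x$. Then
\begin{equation}
\lim_{N\to\infty}\Pb(x)=\Ps(x),\qquad
\lim_{j\to\infty}\limsup_{N\to\infty}P(j<\Nf<N)=0 .
\end{equation}
\end{theorem}

Late in a cascade many hits fall on the same element, and the number of
failures need not grow. We therefore follow the \emph{ratio} of failing to
intact elements.

\subsection{A single stage}

Let $w:[0,\infty)\to\{0\}\cup[\eta,1]$ be nondecreasing with
$Kw\ge\lambda w$, where $\eta,\lambda>0$. For a given stage, put
\[
Z=\sum_jw(x_j),\qquad R=Z/m .
\]
Fix an intact element. Let $s$ be its probability of surviving the stage. Let
$H$ be the mean of $w$ at its failure load, counted as zero if it survives.

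Apply the failing loads one at a time, those with $w>0$ first. Write
$\sigma_j$ for the probability of surviving the first $j$ of them, and
$u_j=p_mKw(x_j)/\kappa$. Equation~\eqref{eq:aging}, applied to $1$ and to
$w$, gives
\begin{equation}
\sigma_j\le\sigma_{j-1}(1-u_j),\qquad H\ge\sum_j\sigma_{j-1}u_j .
\label{eq:seq}
\end{equation}
For the second bound, note that later hits only raise the failure load. We
also have $\sigma_{j-1}\ge1-(j-1)p_m$ and $p_m\ge1/m$, and the number of
loads with $w>0$ lies between $Z$ and $Z/\eta$. Keeping at most
$\lceil1/(2p_m)\rceil$ terms of the sum, we find
\begin{equation}
s\le\e^{-\lambda R/\kappa},\qquad H\ge c_1\min(R,1),\qquad
c_1=\lambda\eta/(4\kappa).
\label{eq:crude}
\end{equation}
For $m\ge\kappa$ we have $\sum_ju_j\ge\lambda R$, and therefore
\begin{equation}
H\ge\lambda R\,(1-\kappa R/\eta),\qquad H\ge s\,(\e^{\lambda R}-1).
\label{eq:odds}
\end{equation}
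The last inequality is trivial if $s=0$. Otherwise, insert
$\sigma_{j-1}\ge s\prod_{l\ge j}(1-u_l)^{-1}$ in Eq.~\eqref{eq:seq}. The sum
then telescopes to $s[\prod_l(1-u_l)^{-1}-1]$.

\subsection{Runaway of a large cascade}

\begin{lemma}\label{lem:run}
Assume Eq.~\eqref{eq:aging}, and let $r>0$ satisfy $\e^{\lambda r}-1>r$.
Whatever the history, a stage with $Z\ge M$ and $R\ge r$ leads to complete
breakdown with probability at least $1-\epsilon(M)$. Here $\epsilon(M)\to0$
as $M\to\infty$, and $\epsilon$ depends only on $\kappa,\lambda,\eta,r$. If
$\lambda>1$, the condition $R\ge r$ can be dropped.
\end{lemma}

Primes will refer to the next stage, with $R'=\infty$ if $m'=0$. Since $Z'$
is a sum of independent variables in $[0,1]$, Eq.~\eqref{eq:crude} and the
Chernoff bound give
\begin{equation}
P\big(Z'<\tfrac12c_1\min(Z,m)\big)\le\e^{-c_1\min(Z,m)/8}.
\label{eq:chernoff}
\end{equation}
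Fix a large $R_1$ and distinguish three ranges.

(a) $R\ge R_1$. If $m\le R$, then $P(m'>0)\le R\e^{-\lambda R/\kappa}$. If
$m>R$, Markov's inequality gives
$P(m'>c_1m/(4R))\le(4R/c_1)\e^{-\lambda R/\kappa}$. With
Eq.~\eqref{eq:chernoff}, we obtain $R'\ge2R$ in both cases, except with
probability $C\e^{-cR}$. Over successive doublings, these errors sum to a
quantity that vanishes as $R_1\to\infty$. Each stage with $R>0$ contains a
failure, so the doublings end with $m=0$.

(b) $r\le R<R_1$. Here $m>Z/R_1$, so $m\ge\kappa$ for large $Z$. By
convexity, $\e^{\lambda R}-1\ge(1+2\gamma)R$ for some $\gamma>0$ and all
$R\ge r$. The variable $Z'-(1+\gamma)Rm'$ is a sum of $m$ independent bounded
terms. By Eqs.~\eqref{eq:crude} and \eqref{eq:odds}, each has mean at least
$\gamma H/(1+2\gamma)\ge c$. Hoeffding's inequality and
Eq.~\eqref{eq:chernoff} give $R'\ge(1+\gamma)R$ and $Z'\ge c_1Z/(2R_1)$,
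except with probability $2\e^{-c(R_1)Z}$. Range (a) is thus reached in a
bounded number of stages, with probability tending to one as $M\to\infty$.

(c) $R<r$ and $\lambda>1$. Every $r>0$ is now admissible, and we take it so
small that $\lambda(1-\kappa r/\eta)>1$. The first bound in
Eq.~\eqref{eq:odds} gives $Z'\ge(1+c)Z$, except with probability $\e^{-cZ}$.
The sum of these errors vanishes as $M\to\infty$. Since $Z\le N$, the range
is eventually left with $Z\ge M$.

Letting $M\to\infty$ and then $R_1\to\infty$ proves the lemma.

\subsection{Proof of Theorem~\ref{th:1}}

In any fixed number of stages, the binomial numbers of hits converge to
Poisson variables, and the probability that an element is hit twice tends to
zero. These stages therefore converge in total variation to the branching
process. In particular,
\begin{equation}
\lim_{j\to\infty}\lim_{N\to\infty}P(\Nf\le j)=1-\Ps(x).
\end{equation}
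It remains to show $\liminf\Pb(x)\ge\Ps(x)$ when $\Ps(x)>0$.

Let $I=\{0<\Ps<\eta_0\}$ and $J=\{\Ps\ge\eta_0\}$. As $\eta_0\downarrow0$,
the bounded interval $I$ shrinks to the empty set. For continuously
distributed $L$, we can thus choose $\eta_0$ with $K\one_I\le1/2$ everywhere.
For constant $L=x$, only loads in $[x,\infty)$ occur. We then set all
functions to zero below $x$ and take $\eta_0=\Ps(x)$, so that $I$ is empty.

Put $\varepsilon=\eta_0^2/2$ and $w_0=(\Ps-\varepsilon\one_I)_+$, which is
nondecreasing. By Eq.~\eqref{eq:bp}, $K\Ps\ge\Ps+\Ps^2/2$. Considering $I$
and $J$ separately, we get
\[
Kw_0\ge\Ps+\Ps^2/2-\varepsilon/2\ge w_0+\varepsilon/2
\qquad\text{wherever }w_0>0 .
\]
Hence $w=w_0/2+(\varepsilon/8)\one_{w_0>0}$ is a weight as above, with
$\eta=\varepsilon/8$ and $\lambda=1+\varepsilon/8$. It is positive on $J$.

Let $k_n^I$ and $k_n^J$ count the loads of generation $n$ in $I$ and $J$. The
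product of $1-\Ps$ over this generation is the conditional extinction
probability, so it tends to zero almost surely on survival. As
$\Ps\le1-\e^{-\kappa}$, survival forces $k_n^I+k_n^J\to\infty$.

Loads outside $I\cup J$ have no children in $I$. The conditional mean of
$k_{n+1}^I$ is therefore at most $(k_n^I+k_n^J)/2$. It follows that
$\E[k_n^I;\,\max_{l\le n}k_l^J\le M]$ is bounded in $n$. By Fatou's lemma,
$\liminf k_n^I<\infty$ almost surely on the event that $k_n^J$ is bounded.
Thus $k_n^J$, and with it $Z$, is unbounded almost surely on survival.

For every $M$, the finite system consequently reaches $Z\ge M$ with
probability at least $\Ps(x)-o(1)$. Lemma~\ref{lem:run} completes the proof.

\section{Example: Critical tolerance for bimodal redistribution}
\label{sec:line}

The prototype of Ref.~\cite{LB1} has $D=\Dz=1/\kappa$, loads uniform on
$[0,1]$, and $S=\alpha L$. We take $0<\Dz<1$ and $\alpha>0$, and write
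\[
x_*=\alpha/\Dz,\qquad q=\Dz(1+1/\alpha),\qquad X=1/(1-\Dz).
\]
Then
\begin{equation}
Kf(x)=\kappa\int_0^{\min(1,x/x_*)}f(\Dz x+u)\,\d u .
\label{eq:K}
\end{equation}

\begin{theorem}\label{th:2}
There is an $\ac(\Dz)$ such that, for every $x>0$, $\lim_N\Pb(x)>0$ if and
only if $\alpha<\ac$. It satisfies
\begin{equation}
\max\Big(\Dz,\frac{\Dz}{2(1-\Dz)}\Big)<\ac<\frac{\Dz}{1-\Dz},
\label{eq:bounds}
\end{equation}
\begin{equation}
\ac=\Dz+(1-\e^{-1})\Dz^2+o(\Dz^2)\quad(\Dz\to0),\qquad
\ac\sim\frac1{2(1-\Dz)}\quad(\Dz\to1).
\label{eq:asym}
\end{equation}
\end{theorem}

\emph{Spectral properties.} The children of $x$ lie between $\Dz x$ and
$\min(qx,\Dz x+1)$. Thus $K$ acts on $L^2(0,X)$, with a bounded kernel. Let
$\Lambda(\alpha)$ be its spectral radius. It is continuous in $\alpha$,
because $K$ is compact and norm continuous in $\alpha$. For $\alpha\ge\Dz X$
we have $q\le1$. Then $K$ is a Volterra operator, $\Lambda=0$, and
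$\Ps(x)\le K^n1(x)\le(\kappa x)^n/n!\to0$.

For $\alpha<\Dz X$, the kernel is positive near the diagonal of $(0,X)^2$ and
hence irreducible. By Jentzsch's theorem~\cite{Schaefer}, $\Lambda$ is a
positive, algebraically simple eigenvalue, with right and left eigenfunctions
that are positive almost everywhere. Denote the right one by $h$. Normalize
the left one to a probability measure $\ell$, and write
$\ell(f)=\int f\,\d\ell$.

Above $X$, children are lighter than their parent. Linear equations in $K$
therefore extend uniquely, as Volterra equations, to any $[0,B]$ with $B>X$.
The function $h$ is continuous. It is also nondecreasing, being proportional
to $\lim_{z\downarrow\Lambda}(z-\Lambda)\sum_nz^{-n-1}K^n1$. Hence $h(x)>0$
for $x>0$.

For $\alpha<\alpha'<\Dz X$,
\[
[\Lambda(\alpha)-\Lambda(\alpha')]\,\ell_\alpha(h_{\alpha'})
=\ell_\alpha\big((K^{\alpha}-K^{\alpha'})h_{\alpha'}\big)>0,
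\]
so $\Lambda$ is strictly decreasing there. If $\Lambda>1$, a small multiple
$f$ of $h$ obeys $1-\e^{-Kf}\ge f$ on $[0,B]$, so $\Ps\ge f$. If
$\Lambda\le1$, apply $\ell$ to $K\Ps\ge\Ps+\Ps^2/2$. This gives $\Ps=0$ on
$(0,X)$, and then everywhere by the Volterra property. In view of
Theorem~\ref{th:1}, $\ac$ is the unique root of $\Lambda=1$. Its existence
follows from the next step.

\emph{Bounds.} Applying $\ell$ shows that $\Lambda>1$ whenever $Kf\ge f\ge0$
with strict inequality on an interval in $(0,X)$. For $\alpha=\Dz$, take
$f=\one_{[1,\infty)}$. Then $Kf(x)=\min(\kappa,x)$ for $x\ge1$. For
$\alpha=\Dz X/2$, take $f=(x-X/2)_+$. For $x\ge x_*=X/2$,
\[
Kf(x)\ge\kappa(\Dz x+1/2-X/2)=f(x),
\]
with strict inequality near $x_*$. This proves Eq.~\eqref{eq:bounds}.

For $f=x^\beta$ with $\beta>0$, the ratio $Kf/f$ is largest at $x_*$. Hence
\begin{equation}
\Lambda\le\Dz^{\beta-1}\int_0^1(1+u/\alpha)^\beta\,\d u
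\le\frac{\kappa x_*q^{\beta+1}}{\beta+1}.
\label{eq:power}
\end{equation}
Let $\Dz=1-\varepsilon$ and $\alpha=c_2/\varepsilon$ with $c_2>1/2$. The
middle term is $1+\varepsilon[1-\beta+\beta/(2c_2)]+O(\varepsilon^2)$. It is
below one for large fixed $\beta$ and small $\varepsilon$. Together with
Eq.~\eqref{eq:bounds}, this gives the second relation in Eq.~\eqref{eq:asym}.

\emph{Small $\Dz$.} Put $q=1+\omega\Dz$ with fixed $\omega>0$. Then
$\alpha=\Dz+(1-\omega)\Dz^2+O(\Dz^3)$ and $x_*\to1$. For
$\beta=1/(\omega\Dz)$, the last term in Eq.~\eqref{eq:power} tends to
$\e\omega$. So $\Lambda<1$ eventually if $\omega<1/\e$.

If $\omega>1/\e$, choose $\omega'\in(1/\e,\omega)$. We use a truncated
oscillating mode, as is familiar from fronts with a cutoff~\cite{Brunet}. The
number $\nu=(\phi\cot\phi+\mathrm i\phi)/\omega'$ satisfies
$\e^{\nu\omega'}=\mu\nu$, where
$\mu=\omega'\e^{\phi\cot\phi}\sin\phi/\phi>1$ for small $\phi>0$. Thus
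$\psi(z)=-\operatorname{Im}\e^{-\nu z}$ obeys
$\int_{z-\omega'}^\infty\psi=\mu\psi(z)$.

Let $z_1=\pi\omega'/\phi$, and regard $f=\psi\one_{[0,z_1]}\ge0$ as a
function of the load $x=x_*-\Dz z$. For small $\Dz$ and $z\in[0,z_1]$,
Eq.~\eqref{eq:K} gives
\[
Kf\ge\int_{z-\omega'}^\infty f\ge\mu f .
\]
The last step uses $\psi\le0$ on $[-\omega',0]$ and
$\int_{z_1}^\infty\psi<0$. Hence $\Lambda>1$, and Theorem~\ref{th:2} is
proved.

\section{Example: Finite-size scaling at the transition}
\label{sec:window}

We keep the prototype, fix $\Dz$, and let $K,K_a,h,\ell,q,x_*$ refer to
$\alpha=\ac$. Normalize $h$ by $\ell(h^2)=1$ and define
\begin{align}
b_0&=\ac^{-2}\int_0^{x_*}x\,h(qx)\,\ell(\d x),\\
b&=\kappa\int_0^{x_*}\ell(\d y)\,(1-y/x_*)\;\ell(K_{\Dz y}h-Kh).
\label{eq:b}
\end{align}
The constant $b$ measures the effect of elements that have survived a hit.
Both constants are positive. For $b$, this follows from
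Eq.~\eqref{eq:aging} and from $K_ah(x)\ge Kh(x)/(1-a/\ac)$ for
$\Dz x<\ac-a$.

\begin{theorem}\label{th:3}
Let the tolerance be $\alpha_N=\ac-\theta N^{-1/3}$ with fixed real $\theta$.
Uniformly in $x\in[0,1]$,
\begin{equation}
\lim_{N\to\infty}N^{1/3}\Pb(x)
=\Big(\frac b2\Big)^{1/3}h(x)\,
g\Big(\frac{b_0\theta}{(4b)^{1/3}}\Big),
\label{eq:scaling}
\end{equation}
where
\begin{equation}
g(\xi)=\frac{\e^{2\xi^3/3}}{4^{1/3}\pi}\int_{-\infty}^\infty
\frac{\e^{-\mathrm i\xi t}}{\mathrm{Ai}(\mathrm i\,2^{-1/3}t)}\,\d t>0 .
\end{equation}
\end{theorem}

For a randomly chosen first failure, $h(x)$ is replaced by $\int_0^1h$. The
function $g$ is due to Groeneboom~\cite{Groeneboom}; see also Theorem~3.1 of
Ref.~\cite{GLT}. For a standard Brownian motion $W$, these works show that
\begin{equation}
g(\xi)=\lim_{y\downarrow0}y^{-1}
P\big(y+W(t)+2\xi t+t^2>0\text{ for all }t\ge0\big).
\label{eq:groeneboom}
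\end{equation}
We encode the cascade as a walk, as Aldous~\cite{Aldous} and
Martin-L\"of~\cite{MartinLof} did for random graphs and epidemics. Here we
must also control a continuum of loads, the load stored on survivors, and the
passage to complete breakdown.

\subsection{Sequential description}

Repeated hits can create large loads, so we first bound these.

\begin{lemma}\label{lem:load}
Let $D=\Dz<1$, and let all critical loads and the first failing load be at
most a constant $L^*$. There is a $\delta_0\in(0,1/4)$, depending only on
$\Dz$, with the following property. With probability $1-O(1/N)$, no load
exceeds $N^{1/50}$ during the stages that begin with at most $\delta_0N$
failed elements.
\end{lemma}

For such a stage, let $\Phi=\sum_{j\le k}x_j^{100}$. If an element is hit $l$
times, then $(\sum_{\rm hits}x_j)^{100}\le l^{99}\sum_{\rm hits}x_j^{100}$.
Given one particular hit, the number of further hits is binomial with mean at
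most $2\kappa\delta_0$. The conditional mean of $l^{99}$ is thus at most
$1/\Dz$ for small $\delta_0$. Using $(L^*+z)^{100}\le z^{100}/\Dz+C$ for each
element that is hit, we obtain
\[
\E[\Phi'\,|\,\text{history}]\le\Dz^{97}\Phi+Ck .
\]
Summing over these stages gives $\E\sum\Phi'\le CN$. Markov's inequality at
level $N^2$ proves the lemma.

Now distribute the failing loads one per \emph{step}, stage after stage. All
$m$ elements that were intact at the start of a stage remain recipients until
it ends, so the model is unchanged. The \emph{queue} consists of the failed
or overloaded elements whose load has not yet been distributed. It first
empties at step $\Nf$. Let $x_n$ now denote the load distributed in step $n$.
After $n$ steps, let $V_n$ be the number of hits so far and $Q_n[f]$ the sum
of $f$ over the current loads in the queue. Put
\[
Q_n=Q_n[1],\quad Y_n=Q_n[h],\quad \bar n=\max(n,N^{2/3}),\quad
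e_n=\bar n^{3/5}+\bar n^2/N .
\]
Set $X_1=(2+\ac)X$, $B=X_1+1$, and $v(x)=(x-X_1)_+$. All test functions other
than $v$, including $h$, are defined on $[0,B]$ and continued by their value
at $B$. The \emph{drift} of a process is the conditional mean of its
increment in step $n+1$. In formulas for drifts, $x$ stands for $x_{n+1}$.

We follow at most $\delta N$ steps, with fixed
$\delta\le\delta_0/(2\kappa)$. We will use $O(N)$ processes: $V_n$, $Q_n[v]$,
$Q_n[f]$ for deterministic and uniformly bounded $f$, and the processes $G_n$
defined below. Let $\zeta$ be the first step at which a load exceeds
$N^{1/50}$ or the martingale part of one of these processes exceeds
$\bar n^{3/5}$ in modulus. Put $\zeta=\infty$ if there is no such step.

Before $\zeta$ we have $V_n\le\kappa n+\bar n^{3/5}$. Thus
Lemma~\ref{lem:load} applies, and at least half of all elements have never
been hit. Each increment is at most $CN^{1/50}$ times one plus the number of
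hits in the step, which is binomial with mean $\kappa$. Truncating this
number at $N^{1/100}$ changes probabilities and drifts by less than any power
of $1/N$. Azuma's inequality then bounds the probability of each martingale
violation by $2\exp(-c\,\bar n^{1/5}N^{-3/50})$. Therefore
\begin{equation}
P(\zeta\le\delta N)=O(1/N).
\label{eq:zeta}
\end{equation}

\subsection{Drift of the queue}

In this subsection $n<\zeta$ and $n\le\min(\Nf,\delta N)$, and constants do
not depend on $\delta$. Let $K_a^N$ be the operators at tolerance $\alpha_N$.
For bounded $f$, the drift of $Q_n[f]$ is
\begin{equation}
-f(x)+\frac1m\sum_{i\ \rm intact}K^N_{a_i}f(x)+O(Q_n/N)
=Kf(x)-f(x)+O(\bar n/N).
\label{eq:drift}
\end{equation}
The first error term accounts for hits on elements already in the queue. The
equality uses $Q_n\le1+V_n\le C\bar n$ and
$\|K_0^N-K\|_\infty=O(N^{-1/3})$.

\emph{Loads above $B$.} A hit on an intact element adds at most $\Dz v(x)$ to
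$Q_n[v]$. If the element has not been hit before, it adds at most
$(\Dz v(x)-1)_+$. A hit on a queued element adds at most $\Dz v(x)+C$. Since
$\kappa\Dz=1$,
\begin{equation}
\text{drift of }Q_n[v]\le-\tfrac12\one_{x>B}+CQ_n/N .
\label{eq:excess}
\end{equation}
As $Q_0[v]=0$ and $Q_n[v]\ge0$, only $O(e_n)$ of the first $n$ steps have a
load above $B$.

\emph{Queue length.} Since $Kh=h$ on $[0,B]$, Eq.~\eqref{eq:drift} now gives
$Y_n\le Ce_n$. Moreover, $K1(x)=\min(\kappa,x/\ac)\le1/2+Ch(x)$. Consider a
stage with $k$ failing loads that has begun by step $n$. The sum of $h$ over
these loads is the value of $Y$ at its start. By Eq.~\eqref{eq:drift} with
$f=1$, the stage has produced at most $k/2+Ce_n$ overloads by step $n$.
Induction over the stages yields
\begin{equation}
Q_n\le Ce_n .
\label{eq:queue}
\end{equation}

\emph{Averaging over loads.} Let $f$ be bounded on $[0,B]$. The Fredholm
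alternative on $(0,X)$ and the Volterra extension provide a solution of
\begin{equation}
u-Ku=f-\ell(f)\quad\text{on }[0,B],\qquad\|u\|_\infty\le C\|f\|_\infty .
\label{eq:poisson}
\end{equation}
The uniform bound holds because $K$ maps $L^2$ boundedly into the bounded
functions. Summing Eq.~\eqref{eq:drift} for $Q_n[u]$ and using
Eq.~\eqref{eq:queue}, we get
\begin{equation}
\sum_{j\le n}f(x_j)=n\,\ell(f)+O(e_n).
\label{eq:average}
\end{equation}

\emph{Load stored on survivors.} For $z\in[0,B]$, let $G_n(z)$ be the sum of
$K^N_{a_i}h(z)$ over the intact elements that have been hit. Let $G_n^0$ be
their number, and put $d(y)=\kappa(1-\Dz y/\alpha_N)_+$. Repeated hits occur
at rate $O(\bar n/N)$. Up to this error, the drifts of $G_n^0$ and $G_n(z)$
are $d(x)$ and $d(x)K^N_{\Dz x}h(z)$. The latter is read as zero where $d$
vanishes, which includes $x\ge B$. By Eq.~\eqref{eq:average},
\begin{equation}
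G_n^0=n\,\ell(d)+O(e_n),\qquad
G_n(z)=n\int\ell(\d y)\,d(y)K^N_{\Dz y}h(z)+O(e_n)
\label{eq:G}
\end{equation}
for $z$ on a grid of mesh at most $1/N$. This extends to all $z\in[0,B]$,
because $G_n$ is nondecreasing and the integral is uniformly Lipschitz in
$z$. The Lipschitz property is seen from
\[
(1-a/\alpha_N)K_a^Nh(z)=\kappa
\int_{a/\alpha_N}^{\min(1,(a+\Dz z)/\alpha_N)}h(u+a+\Dz z)\,\d u .
\]

Define on $[0,B]$ the uniformly bounded functions
\[
f_1=N^{1/3}(K_0^Nh-h),\qquad
f_2=\int\ell(\d y)\,d(y)\,(K^N_{\Dz y}h-K_0^Nh),\qquad f_3=K(h^2).
\]
By dominated convergence, $\ell(f_1)\to\tau:=b_0\theta$ and $\ell(f_2)\to b$.
Also $\ell(f_3)=1$. Inserting Eqs.~\eqref{eq:queue} and \eqref{eq:G} into the
left side of Eq.~\eqref{eq:drift} gives, for $x\le B$,
\begin{equation}
\text{drift of }Y_n=N^{-1/3}f_1(x)+\frac nN f_2(x)+O(e_n/N).
\label{eq:Y}
\end{equation}
For $x>B$ the drift is bounded, and by monotonicity in $x$ it is at least the
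right side of Eq.~\eqref{eq:Y}. The recipients contribute independently, so
the conditional second moment of the increment is $f_3(x)+O(\bar n/N)$ for
$x\le B$. Its third absolute moment is bounded for all $x$.

\subsection{Diffusion limit from a single failure}

Fix $A\ge2$, and put
\[
n_0=\lfloor AN^{2/3}\rfloor,\quad\rho=\min(\Nf,\zeta,n_0),\quad
t_n=nN^{-2/3},\quad y_n=Y_nN^{-1/3}.
\]
Let $\mathcal L=\partial_t+(\tau+bt)\partial_y+\frac12\partial_y^2$. Let $F$
be smooth on $[0,A]\times[0,\infty)$ and bounded with all its derivatives. We
claim that
\begin{equation}
\E F(t_\rho,y_\rho)-F(0,y_0)
=N^{-2/3}\Big[\E\sum_{n<\rho}\mathcal LF(t_n,y_n)+o(\E\rho)+O(1)\Big].
\label{eq:dynkin}
\end{equation}

For $n<\rho$ we have $e_n=O(N^{2/5})$. Optional stopping in
Eq.~\eqref{eq:excess} shows that the mean number of steps with $x>B$ is
$O(N^{-3/5}\E\rho)$. By Taylor's formula, $N^{2/3}$ times the drift of
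$F(t_n,y_n)$ is
\[
F_t+[f_1(x)+t_nf_2(x)]F_y+\tfrac12f_3(x)F_{yy}
+O(N^{-4/15}+N^{1/3}\one_{x>B}).
\]
The errors sum to $o(\E\rho)$ in the mean.

It remains to replace each $f_i$ by $\ell(f_i)$. We use the perturbed test
function method~\cite{Kushner}. Let $\varphi(t,y)$ be the coefficient of
$f=f_i$, and let $u$ solve Eq.~\eqref{eq:poisson}. The drift of
$\varphi(t_n,y_n)$ is $O(N^{-2/3}+N^{-1/3}\one_{x>B})$, while
$Q_n[u]=O(N^{2/5})$. The product of their increments has mean $O(N^{-1/3})$.
The drift of $\varphi(t_n,y_n)Q_n[u]$ is therefore
\[
-\varphi(t_n,y_n)[f(x)-\ell(f)]+O(N^{-4/15}+N^{1/15}\one_{x>B}).
\]
On summing, the errors again give $o(\E\rho)$, and the boundary terms are
$O(1+\E Q_\rho)$. The queue is empty at step $\Nf$, so
\[
\E Q_\rho\le NP(\zeta\le n_0)+CN^{2/5}\,\E\rho/n_0=O(1)+o(\E\rho).
\]
This proves Eq.~\eqref{eq:dynkin}.

First take $F=\e^{-t}(1-\e^{-\gamma y})$, with $\gamma$ so large that
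$\mathcal LF\le-\e^{-A}$. Since $F\ge0$ and $F(0,y_0)=O(N^{-1/3})$, we find
$\E\rho=O(N^{1/3})$. The total error in Eq.~\eqref{eq:dynkin} is therefore
$o(N^{-1/3})$ for every $F$, uniformly in the first failing load.

Next let $y(t)$ be the diffusion with drift $\tau+bt$ and unit variance,
absorbed at zero. Choose a smooth probability density $\chi$ with support in
$(A-1,A)$, and a smooth $\chi_1$ with
$\one_{y\ge2}\le\chi_1\le\one_{y\ge1}$. Define
\[
F_+(t,y)=\int_t^A\chi(t')\,P_{t,y}\big(y(t')>0\big)\,\d t',\qquad
F_-(t,y)=\E_{t,y}\,\chi_1(y(A)).
\]
These functions vanish at $y=0$ and solve $\mathcal LF_+=-\chi$ and
$\mathcal LF_-=0$. Their data are smooth and vanish near the corner $(A,0)$.
Parabolic regularity thus gives bounded derivatives of all orders~\cite{LSU}.

Complete breakdown implies $\rho=n_0$ unless $\zeta\le n_0$. On
$\{\rho=n_0\}$, the sum $N^{-2/3}\sum_{n<\rho}\chi(t_n)$ tends to one. Hence
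Eqs.~\eqref{eq:zeta} and \eqref{eq:dynkin} give
\begin{align}
\Pb&\le F_+(0,y_0)+o(N^{-1/3}),\label{eq:upper}\\
P\big(\rho=n_0<\zeta,\ Y_{n_0}\ge N^{1/3}\big)
&\ge F_-(0,y_0)-o(N^{-1/3}).\label{eq:lower}
\end{align}

Let $U(y)$ be the probability that the diffusion started at $(0,y)$ is never
absorbed. Comparison with a constant drift shows that it survives until time
one with probability at most $Cy$. By the Markov property,
\begin{equation}
F_+(0,y)-U(y)\le Cy\,\epsilon_A,\qquad U(y)-F_-(0,y)\le Cy\,\epsilon_A .
\label{eq:compare}
\end{equation}
Here $\epsilon_A$ is the probability that
$W(t)-W(1)+\int_1^t(\tau+bt')\,\d t'<2$ for some $t\ge A-1$. It vanishes as
$A\to\infty$. Rescaling time by $(2/b)^{2/3}$ in Eq.~\eqref{eq:groeneboom}
yields
\begin{equation}
\lim_{y\downarrow0}U(y)/y=(b/2)^{1/3}\,g\big(\tau/(4b)^{1/3}\big).
\label{eq:U}
\end{equation}
For a first failing load $x$, we have $y_0=h(x)N^{-1/3}$. The upper bound in
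Eq.~\eqref{eq:scaling} follows.

\subsection{From the critical window to complete breakdown}

Start from the event in Eq.~\eqref{eq:lower}, with $A\ge2+4|\tau|/b$. Let
$n_0\le n\le\min(\Nf,\delta N)$ and $n<\zeta$. By Eqs.~\eqref{eq:Y} and
\eqref{eq:average} and summation by parts, the total drift of $Y$ between
$n_0$ and $n$ is at least
\[
\ell(f_1)\frac{n-n_0}{N^{1/3}}+\ell(f_2)\frac{n^2-n_0^2}{2N}-\frac{Cne_n}N
\ \ge\ \frac{b\,(n^2-n_0^2)}{4N}-\frac{Cne_n}N .
\]
The last term equals $C(n^2/N)(n^{-2/5}+n/N)$. For $n\le2n_0$ it is
$o(N^{1/3})$. For $n>2n_0$ it is at most $b(n^2-n_0^2)/(8N)$, provided that
$\delta$ is small. Let $\mathcal M_n$ be the martingale part of $Y$
accumulated after $n_0$ and stopped at $\min(\Nf,\zeta)$. For large $N$,
\[
Y_n\ge2\beta_n+\mathcal M_n,\qquad
\beta_n=\frac{N^{1/3}}4+\frac{b\,(n^2-n_0^2)}{16N}.
\]
The increments of $\mathcal M$ have bounded variance. The
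H\'ajek--R\'enyi--Chow inequality~\cite{Chow} gives
\[
P\big(|\mathcal M_n|\ge\beta_n\text{ for some }n\le\delta N\big)
\le C\sum_{n>n_0}\beta_n^{-2}\le C/A .
\]
Outside this event and $\{\zeta\le\delta N\}$, the queue does not empty and
$Y_{\lfloor\delta N\rfloor}\ge cN$. The queue contains elements of at most two
stages, and queued loads can only grow. Some stage therefore has
$\sum_jh(x_j)\ge2r\,h(B)N$, with a fixed $r>0$.

Put $\tilde h=h/h(B)$ and $w=\tilde h\,\one_{\tilde h\ge\eta}$, with
$\eta\le r$. That stage has $Z\ge rN$ and $R\ge r$. The kernel of $K$ is
bounded by $\kappa$, so
\[
K_0^Nw\ge\tilde h-\kappa\eta\,|\{\tilde h<\eta\}|-O(N^{-1/3}).
\]
The length $|\{\tilde h<\eta\}|$ vanishes with $\eta$. For small $\eta$ and
large $N$ we thus have $K_0^Nw\ge\lambda w$, with a fixed $\lambda<1$ so
close to one that $\e^{\lambda r}-1>r$. Lemma~\ref{lem:run} gives complete
breakdown with probability $1-o(1)$. Hence
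\[
\Pb\ge(1-C/A)\,F_-(0,y_0)-o(N^{-1/3}).
\]
Using Eqs.~\eqref{eq:compare} and \eqref{eq:U} and letting $A\to\infty$
proves Theorem~\ref{th:3}.

Lehmann and Bernasconi~\cite{LB1} saw an excess of breakdowns in their
simulations near the transition and attributed it to elements that survive a
hit. Equations~\eqref{eq:b} and \eqref{eq:scaling} make this explanation
quantitative. At $\ac$, where Eq.~\eqref{eq:bp} gives zero, the breakdown
probability is asymptotic to $g(0)h(x)(b/2N)^{1/3}$. A similar mechanism, in
which a critical branching period prepares weakened nodes for a later
explosion, has been studied for two-step contagion by scaling arguments and
simulation~\cite{Lee,Choi}.

\section{Example: Large cascades that stop}
\label{sec:counter}

The aging condition cannot be omitted from Theorem~\ref{th:1}, even for equal
loads and bounded critical loads.

\begin{theorem}\label{th:4}
Let $L=x=1$ and $D=1/2$. For a sufficiently small $\delta>0$, put
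$\varepsilon=\delta^2/8$. Let $S=1/4$ with probability $(1+\varepsilon)/2$
(weak elements) and $S=\varepsilon^{-1/2}$ otherwise (strong elements). Then
$\Ps(1)>0$ and $\liminf P(\Nf\ge\varepsilon N/8)>0$, but
$P(\Nf>\delta N)\to0$. In particular, $\Pb(1)\to0$.
\end{theorem}

A weak element fails at its first hit. In the branching process all loads are
below two, so strong elements never fail. The number of children is Poisson
with mean $1+\varepsilon$, and $\Ps(1)>0$.

For the finite system we use the steps of Sec.~\ref{sec:window}. With
probability tending to one, there are $(1+\varepsilon)N/2+o(N)$ weak
elements. Until $\varepsilon N/8$ elements are overloaded, the number of
overloads per step dominates a binomial variable with parameters
$\lfloor(1/2+\varepsilon/4)N\rfloor$ and $2/N$. Its mean tends to
$1+\varepsilon/2$, which gives the second assertion.

Now take $\delta\le\min(1/128,\delta_0/4)$, and suppose that the cascade
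lasts more than $\delta N$ steps. By Lemma~\ref{lem:load} and Azuma's
inequality, the following holds up to that step, outside an event of vanishing
probability: $m\ge N/2$, and the martingale parts of the two processes
considered next are $o(N)$.

The first process is $\Psi_n=\sum_ia_i^2$, where $a_i$ is the total load
received by element $i$, failed or not. Let $\bar a$ be the mean of $a_i$
over the current recipients, so that $\bar a^2\le2\Psi_n/N$. The drift of
$\Psi_n$ is
\[
2x\bar a+x^2/2\le\tfrac58x^2+16\Psi_n/N .
\]
Since $(1+a)^2\le\frac65a^2+6$, we have
$\sum_{j\le n}x_j^2\le\frac65\Psi_n+6n$. Hence
\[
\Psi_n\le\big(\tfrac34+16\delta\big)\Psi_n+\tfrac{15}4n+o(N),
\]
and $\Psi_n\le30\delta N+o(N)\le N$. At most $\varepsilon N$ strong elements
are therefore overloaded.

The second process is the number $O_n$ of overloaded weak elements. While the
cascade continues, $O_n\ge n-\varepsilon N$. With $t=n/N$, its drift is at
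most
\[
\frac{(1+\varepsilon)N-2O_n}{(1-\varepsilon)N-O_n}+o(1)
\le\frac{1+3\varepsilon-2t}{1-t}+o(1)\le1+4\varepsilon-t+o(1),
\]
because the first fraction decreases with $O_n$. At
$n=\lfloor\delta N\rfloor$ we obtain
\[
\delta-\varepsilon\le\delta+4\varepsilon\delta-\delta^2/2+o(1).
\]
This is false for $\varepsilon=\delta^2/8$, which proves the theorem.

\section{Conclusions}

Survival of the branching process and breakdown of the system are different
events. They agree asymptotically when an element that has absorbed load is
at least as dangerous as a new one. They can differ when the cascade removes
weak elements and leaves strong ones. For the prototype of Ref.~\cite{LB1},
the load stored on survivors has no effect on the limiting breakdown
probability. It does, however, set the amplitude and width of the $N^{-1/3}$
critical window.

Our results concern a fixed mean number of recipients. They do not cover the
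power-law redistribution of Ref.~\cite{LB2} or a factor $\Dz$ that vanishes
with $N$. For a given tolerance, Eq.~\eqref{eq:bounds} proves stability for
$\Dz\le\alpha/(1+\alpha)$ and instability for
$\min[\alpha,2\alpha/(1+2\alpha)]\le\Dz<1$. We have not proved that there is
only one transition in $\Dz$ between these values.

\end{document}
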